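\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\setlist[enumerate,1]{label={\upshape(\roman*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\omax}{\omega_{\max}}
\newcommand{\cD}{\mathcal D}

\title{A short proof of the Darboux solution of the\\ ultradiscrete KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nimmo, Gilson and Willox showed that every real, finitely supported initial state of the ultradiscrete KdV equation can be undressed to a background, one soliton at a time, and that dressing this background again gives the solution at all times. We give a short, self-contained proof. It rests on a local conservation law in which maxima take the place of sums. This law yields a path in space-time along which two time translates of the tau function can be glued, and the properties of undressing are read off from that path.
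\end{abstract}

\section{Introduction}
The box and ball system of Takahashi and Satsuma \cite{TS} is a cellular automaton whose binary states break up into solitons. Its update rule is a limit of the discrete KdV equation \cite{TTMS} and is known as the ultradiscrete KdV (udKdV) equation. For binary states the Cauchy problem can be solved combinatorially, for instance by eliminating adjacent pairs $10$ \cite{MIT}.

The rule also makes sense for integer \cite{Hirota,KMT} and real \cite{WRSG,GNN} values, and the solitons then travel over a background. Willox, Nakata, Satsuma, Ramani and Grammaticos \cite{WNSRG} proposed an inverse scattering method for such states (see also \cite{WRSG}). Solitons are removed by means of bound states of a max-plus linear system, later studied by Sergeev \cite{Sergeev}, and are put back with Nakata's vertex operator \cite{Nakata}. Nimmo, Gilson and Willox \cite{NGW} found the required bound states explicitly and showed that the method works for every real state of finite support \cite[Theorem 9.1]{NGW}. Theirs is the only proof of this theorem that we know of. It analyses the blocks of sites on which a certain density is maximal, argues separately according to whether some soliton has speed greater than $1$, and needs two technical lemmas proved in appendices. It also relies on \cite{Nakata} for the fact that dressing preserves the equation.

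The main result of this paper is a short proof of the same theorem, with the same algorithm and the same spectral data (Theorem~\ref{thm:cauchy}). The transformations, the formula for the phase and the quantities called $X$, $Y$, $Z$ and $F$ below are those of \cite{NGW}. What we add is a way of following a heaviest soliton through all of space-time at once. A one-line identity (Lemma~\ref{lem:local}) produces a staircase path on which the two entries of the minimum that defines undressing agree. The path shows directly that undressing gives a solution, that dressing reverses it, and that it can be repeated only finitely often. No result from the literature is assumed.

The plan is the following. Section~\ref{sec:udkdv} sets up the equation and its bilinear form, and Section~\ref{sec:law} gives the conservation law. In Section~\ref{sec:undress} we construct the path and derive the properties of undressing. Section~\ref{sec:eigen}, which is not needed for the main theorem, recovers the eigenfunctions of \cite{NGW} from the same path. The Cauchy problem is solved in Section~\ref{sec:cauchy}.

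\section{The ultradiscrete KdV equation}\label{sec:udkdv}
\subsection{The update rule}
Write $x^+=\max(0,x)$. A \emph{state} is a real sequence $(U_i)_{i\in\mathbb Z}$ of finite support, and its \emph{mass} is $\sum_iU_i$. A \emph{solution} is a family of states $(U^t)_{t\in\mathbb Z}$ such that
\begin{equation}\label{eq:rule}
U^{t+1}_i=\min(1-U^t_i,\,W^t_i),\qquad\text{where}\quad W^t_i:=\sum_{j<i}(U^t_j-U^{t+1}_j).
\end{equation}
The quantity $W^t_i$ is the load of the carrier of \cite{TM}. Part (i) of the next lemma is standard; see \cite{CST} for a much more general statement.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item Every state is the value at $t=0$ of exactly one solution, and the mass $\mu$ of $U^t$ does not depend on $t$.
\item For each $i$, the sequence $(W^t_i)_{t\in\mathbb Z}$ has finite support.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Given $U^t$, the rule determines $U^{t+1}$ from left to right, and $U^{t+1}$ vanishes to the left of the support of $U^t$. To the right of that support $W^t_{i+1}=(W^t_i-1)^+$, so $W^t_i=0$ for large $i$. Hence $U^{t+1}$ is a state with the same mass as $U^t$. For two states of mass $\mu$, the rule says that
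\[
\min\Big(1-U^t_i-U^{t+1}_i,\ \sum_{j<i}U^t_j+\sum_{j>i}U^{t+1}_j-\mu\Big)=0\quad\text{for all }i.
\]
This condition is unchanged if the two states are exchanged and reflected by $i\mapsto-i$. So an update followed by a reflection is an involution, and the update is a bijection on states. We also see that $U^{-t}_{-i}$ is a solution whenever $U^t_i$ is.

(ii) Suppose that $U^t_j=0$ for $j<l$. The same then holds at times $t+1$ and $t+2$. Moreover $U^{t+1}_l=\min(1-U^t_l,0)\le0$, so $U^{t+2}_l=\min(1-U^{t+1}_l,0)=0$. Therefore the support of $U^t$ lies to the right of $i$ when $t$ is large, and by symmetry to the left of $i$ when $-t$ is large. In the first case $W^t_i=0$, and in the second $W^t_i=\mu-\mu=0$.
\end{proof}

\subsection{The bilinear form}
Let $(U^t)$ be any family of states with a common mass $\mu$. A \emph{$T$-function} for it is a real function on $\mathbb Z^2$ with
\begin{equation}\label{eq:Z}
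T^t_i-T^{t+1}_i=Z^t_i:=\sum_{j<i}U^t_j-\frac\mu2 .
\end{equation}
It exists and is unique up to adding a function of $i$ alone. We have
\begin{equation}\label{eq:UT}
U^t_i=Z^t_{i+1}-Z^t_i=T^t_{i+1}+T^{t+1}_i-T^t_i-T^{t+1}_{i+1},\qquad W^t_i=Z^t_i-Z^{t+1}_i .
\end{equation}
Put
\[
H^t_i:=Z^{t-1}_{i+1}-Z^t_i,\qquad Y^t_i:=Z^{t-1}_i-Z^t_{i+1}.
\]
Then $H^{t+1}_i=W^t_i+U^t_i$ and $Y^{t+1}_i=W^t_i-U^{t+1}_i$. So the family is a solution if and only if, for all $i$ and $t$,
\begin{equation}\label{eq:YH}
Y^t_i=(H^t_i-1)^+ .
\end{equation}
Adding $T^t_i+T^t_{i+1}$ to both sides turns this into the usual bilinear equation
\begin{equation}\label{eq:bil}
T^{t+1}_{i+1}+T^{t-1}_i=\max\big(T^t_{i+1}+T^t_i,\ T^{t+1}_i+T^{t-1}_{i+1}-1\big).
\end{equation}
Thus $T$ is a $T$-function of a solution of mass $\mu$ exactly when it satisfies \eqref{eq:bil} and, for each $t$,
\begin{equation}\label{eq:bc}
T^t_i-T^{t+1}_i=\pm\mu/2\qquad\text{for $\pm i$ large enough.}
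\end{equation}

\section{A local conservation law}\label{sec:law}
From now on $U$ is a solution. Define
\begin{equation}\label{eq:X}
X^t_i:=\sum_{j<i}(U^{t-1}_j-U^{t+1}_j)=W^{t-1}_i+W^t_i=Z^{t-1}_i-Z^{t+1}_i .
\end{equation}
The definitions of $H$ and $Y$ give
\begin{equation}\label{eq:XHY}
X^t_i=H^{t+1}_i+Y^t_i,\qquad X^t_{i+1}=H^t_i+Y^{t+1}_i .
\end{equation}
(Eliminating $X$ and $Y$ from \eqref{eq:YH} and \eqref{eq:XHY} gives a form of the ultradiscrete Lotka--Volterra equation of \cite{TTMS}.)

\begin{lem}\label{lem:local}
For all $i$ and $t$,
\begin{equation}\label{eq:law}
\max(X^t_i,H^t_i)=\max(X^t_{i+1},H^{t+1}_i).
\end{equation}
The common value $E^t_i$ satisfies $(E^t_i-1)^+=Y^t_i+Y^{t+1}_i$.
\end{lem}
\begin{proof}
Let $a=H^t_i-1$ and $b=H^{t+1}_i-1$. By \eqref{eq:YH} and \eqref{eq:XHY}, both sides of \eqref{eq:law} equal $1+\max(a,b,a+b)$. The last claim is the identity $\max(0,a,b,a+b)=a^++b^+$.
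\end{proof}

\begin{cor}\label{cor:max}
The numbers $\max_iX^t_i$ and $\max_iH^t_i$, $t\in\mathbb Z$, all have the same value $\omax\ge0$. Moreover,
\begin{equation}\label{eq:corner}
H^t_i=\omax\quad\Longrightarrow\quad X^{t-1}_i=X^t_{i+1}=\omax\ \text{ and }\ Y^{t-1}_i=0 .
\end{equation}
\end{cor}
\begin{proof}
For fixed $t$, both $X^t_i$ and $H^t_i$ vanish when $|i|$ is large. By \eqref{eq:law}, $X^t_{i+1}\le\max(X^t_i,H^t_i)$, so induction from the left gives $\max_iX^t_i\le\max_iH^t_i$. Induction from the right gives $\max_iX^t_i\le\max_iH^{t+1}_i$ in the same way. The reverse inequalities, and then \eqref{eq:corner}, follow from \eqref{eq:XHY} because $Y\ge0$.
\end{proof}

A state $B$ is a \emph{background} if $B_{i-1}+B_i\le0$ for all $i$; we include the zero state. Formula \eqref{eq:TB} below is due to Hirota \cite{Hirota}.

\begin{lem}\label{lem:bg}
We have $\omax=0$ if and only if $U^0$ is a background $B$. In that case $U^t_i=B_{i-t}$, with $T$-function
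\begin{equation}\label{eq:TB}
(T_B)^t_i=\frac12\sum_{j\in\mathbb Z}|i-t-j|\,B_j .
\end{equation}
\end{lem}
\begin{proof}
If $\omax=0$, then $H\le0$ and $Y=0$ everywhere. So $Z^0_{i-1}=Z^1_i$ and $U^0_{i-1}+U^0_i=Z^0_{i+1}-Z^1_i=H^1_i\le0$. Conversely, let $B$ be a background. The family $U^t_i=B_{i-t}$ has $W^t_i=U^t_{i-1}\le1-U^t_i$, so it satisfies \eqref{eq:rule}, and $H^1_i=B_{i-1}+B_i\le0$. Finally, \eqref{eq:TB} satisfies \eqref{eq:Z} because $|k|-|k-1|$ is $1$ for $k\ge1$ and $-1$ for $k\le0$.
\end{proof}

\section{Dressing and undressing transformations}\label{sec:undress}
Let $T$ be a $T$-function of $U$. For $\omega>0$ and $\phi\in\mathbb R$, put $\kappa=\min(1,\omega)$ and
\[
\xi^t_i=\tfrac12\big(\kappa(i-\phi)-\omega t\big),\qquad P^t_i=T^{t-1}_i-\xi^t_i,\qquad Q^t_i=T^{t+1}_i+\xi^t_i .
\]
Both $P$ and $Q$ satisfy \eqref{eq:bil}, which is invariant under time translations and under adding affine functions of $(i,t)$. The \emph{dressing} transformation \cite{Nakata} is
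\begin{equation}\label{eq:dress}
(\cD_{\omega,\phi}T)^t_i:=\max\big(T^{t-1}_i-\xi^t_i,\ T^{t+1}_i+\xi^t_i\big).
\end{equation}
\emph{Undressing} \cite{NGW} is defined when $\omax>0$. Choose any site $m$ with $X^0_m=\omax$, take
\begin{equation}\label{eq:data}
\omega=\omax,\qquad \phi=m+\frac1\kappa\Big(\sum_{j\ge m}U^{-1}_j-\sum_{j<m}U^0_j\Big),
\end{equation}
and set $\widehat T:=\min(P,Q)$. We keep these values of $\omega$ and $\phi$ for the rest of the section.

\subsection{The path of a heaviest soliton}
Let $F^t_i:=Q^t_i-P^t_i=2\xi^t_i-Z^{t-1}_i-Z^t_i$. The choice of $\phi$ says that $F^0_m=0$. By \eqref{eq:X}, Corollary~\ref{cor:max} and Lemma~\ref{lem:local},
\begin{align}
F^t_i-F^{t+1}_i&=\omega-X^t_i\ge0,\label{eq:F1}\\
F^t_i-F^{t+1}_{i+1}&=\omega-\kappa-Y^t_i-Y^{t+1}_i=(\omega-1)^+-(E^t_i-1)^+.\label{eq:F2}
\end{align}

\begin{lem}\label{lem:path}
There are integers $(s_i)_{i\in\mathbb Z}$ with $s_m=0$ such that, for every $i$,
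\begin{enumerate}
\item $F^{s_i}_i=F^{s_i+1}_i=0$;
\item either $s_{i+1}=s_i$, or $s_{i+1}=s_i+1$ and $Y^{s_i}_i=0$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:F1}, condition (i) holds if and only if $X^{s_i}_i=\omega$ and one of the two values of $F$ vanishes. So it holds at $i=m$. Suppose that it holds at $i$, with $s_i=t$. We extend the path in either direction, using that $X,H\le\omega$ everywhere.

\emph{To the right.} We have $E^t_i=\omega$, so $F^{t+1}_{i+1}=F^t_i=0$ by \eqref{eq:F2}. If $X^t_{i+1}=\omega$, take $s_{i+1}=t$. Otherwise $H^{t+1}_i=\omega$ by \eqref{eq:law}. Then $X^{t+1}_{i+1}=\omega$ and $Y^t_i=0$ by \eqref{eq:corner}, and we take $s_{i+1}=t+1$.

\emph{To the left.} We have $E^t_{i-1}=\omega$, so $F^t_{i-1}=F^{t+1}_i=0$ by \eqref{eq:F2}. If $X^t_{i-1}=\omega$, take $s_{i-1}=t$. Otherwise $H^t_{i-1}=\omega$ by \eqref{eq:law}. Then $X^{t-1}_{i-1}=\omega$ and $Y^{t-1}_{i-1}=0$ by \eqref{eq:corner}, and we take $s_{i-1}=t-1$.
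\end{proof}

Since $F$ is non-increasing in $t$, the lemma shows that $\widehat T$ consists of $P$ and $Q$ glued along the path, with an overlap of two time steps:
\begin{equation}\label{eq:glue}
\widehat T^t_i=
\begin{cases}
P^t_i& t\le s_i+1,\\
Q^t_i& t\ge s_i .
\end{cases}
\end{equation}

\subsection{Undressing and its inverse}
\begin{thm}\label{thm:undress}
\begin{enumerate}
\item $\cD_{\omega,\phi}\widehat T=T+\omega/2$.
\item $\widehat T$ is a $T$-function of a solution $\widehat U$ of mass $\mu-\omega$, with initial state
\begin{equation}\label{eq:Uhat}
\widehat U^0_i=
\begin{cases}
U^{1}_i& i<m,\\
U^{-1}_i& i\ge m.
\end{cases}
\end{equation}
\item For each $i$, the sequence $(\widehat W^t_i)_{t}$ is obtained from $(W^t_i)_{t}$ by deleting two consecutive terms of sum $\omega$. Moreover $\widehat\omega_{\max}\le\omega$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) We have
\[
\widehat T^{t-1}_i-\xi^t_i\le Q^{t-1}_i-\xi^t_i=T^t_i+\tfrac\omega2,\qquad
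\widehat T^{t+1}_i+\xi^t_i\le P^{t+1}_i+\xi^t_i=T^t_i+\tfrac\omega2 .
\]
By \eqref{eq:glue}, the first inequality is an equality if $t>s_i$, and the second if $t\le s_i$.

(ii) Equation \eqref{eq:bil} at $(i,t)$ involves six points, with sites $i,i+1$ and times $t-1,t,t+1$. If $t\le s_i$ then $\widehat T=P$ at all six, and if $t>s_{i+1}$ then $\widehat T=Q$ at all six. In both cases the equation holds. There remains the case $s_i=t-1$, $s_{i+1}=t$, in which $Y^{t-1}_i=0$. This says that, in the equation for $P$, the maximum is attained by its first entry. By \eqref{eq:glue}, replacing $P$ by $\widehat T$ can only change the value at $(i,t+1)$, and can only lower it. That value occurs in the second entry alone, so the equation still holds.

Next, \eqref{eq:glue} gives
\begin{equation}\label{eq:Zhat}
\widehat Z^t_i:=\widehat T^t_i-\widehat T^{t+1}_i=
\begin{cases}
Z^{t-1}_i-\omega/2& t\le s_i,\\
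Z^{t+1}_i+\omega/2& t\ge s_i .
\end{cases}
\end{equation}
For fixed $t$ we have $F^t_i\to\pm\infty$ as $i\to\pm\infty$, because $\kappa>0$. Hence $t<s_i$ for large $i$ and $t>s_i$ for large $-i$, and $\widehat T$ satisfies \eqref{eq:bc} with mass $\mu-\omega$. At $t=0$, the first line of \eqref{eq:Zhat} applies for $i\ge m$ and the second for $i\le m$. This gives \eqref{eq:Uhat}.

(iii) Write $s=s_i$. By \eqref{eq:UT} and \eqref{eq:Zhat},
\begin{equation}\label{eq:What}
\widehat W^t_i=
\begin{cases}
W^{t-1}_i& t<s,\\
W^{t+1}_i& t\ge s .
\end{cases}
\end{equation}
The missing terms are $W^{s-1}_i$ and $W^s_i$, whose sum is $X^s_i=\omega$. The only new sum of two consecutive terms is $W^{s-2}_i+W^{s+1}_i=X^{s-1}_i+X^{s+1}_i-\omega\le\omega$. So $\widehat X\le\omega$ everywhere.
\end{proof}

\begin{rem}
Part (i) is the identity written $\mathcal M(T)\equiv0$ in \cite[Section 8.2]{NGW}. There it is checked directly only for large $|i|$, and the reversal of undressing is then obtained through eigenfunctions \cite[Theorem 8.2]{NGW}. Part (ii) contains \cite[Corollary 9.1]{NGW}.
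\end{rem}

\section{Eigenfunctions and bound states}\label{sec:eigen}
We now check that the two transformations are the Darboux transformations of \cite{NGW}. The linear system for udKdV \cite{WNSRG} is
\begin{align}
\max(\Theta^t_{i+1}-\kappa,\ \Theta^t_{i-1})&=\Theta^t_i+\max(U^t_{i-1}-1,-U^t_i),\label{eq:L1}\\
\max(\Theta^{t+1}_{i+1}-\kappa,\ \Theta^{t+1}_{i-1})&=\Theta^{t+1}_i+\max(U^t_i-1,-U^t_{i-1}),\label{eq:L2}\\
\max(\Theta^{t+1}_{i+1},\ \Theta^t_{i+1}+U^t_i-1)&=\Theta^t_i,\label{eq:L3}\\
\max(\Theta^t_i+\kappa-\omega,\ \Theta^{t+1}_i+U^t_i+\kappa-1)&=\Theta^{t+1}_{i+1}.\label{eq:L4}
\end{align}
Put $\Phi^t_i=\sum_{j<i}U^{t-1}_j$ and $\Psi^t_i=2\xi^t_i+\sum_{j\ge i}U^t_j$. Then $T+\Phi$ and $T+\Psi$ exceed $P$ and $Q$ respectively by the affine function $\xi+\mu/2$. Up to this gauge, dressing is $T\mapsto T+\max(\Phi,\Psi)$ and undressing is $T\mapsto T+\min(\Phi,\Psi)$.

\begin{prop}[{cf.\ \cite[Theorems 7.1 and 8.1]{NGW}}]
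If $\omega\ge\omax$, then $\Phi$, $\Psi$ and $\max(\Phi,\Psi)$ satisfy \eqref{eq:L1}--\eqref{eq:L4} for every $\phi$. If $\omega$ and $\phi$ are given by \eqref{eq:data}, then so does the bound state $\min(\Phi,\Psi)$.
\end{prop}
\begin{proof}
The four equations follow from the pair
\begin{align}
\Theta^t_i&=U^t_i+\max(\Theta^{t+1}_i,\ \Theta^t_{i+1}-\kappa),\label{eq:a}\\
\Theta^{t+1}_{i+1}&=U^t_i+\max(\Theta^{t+1}_i,\ \Theta^t_{i+1}-\omega).\label{eq:b}
\end{align}
Indeed, \eqref{eq:L3} and \eqref{eq:L4} follow by substitution, since $\kappa=\min(1,\omega)$. To get \eqref{eq:L1}, expand $\Theta^t_{i-1}$ by \eqref{eq:L3} at site $i-1$ and use \eqref{eq:a}. To get \eqref{eq:L2}, expand $\Theta^{t+1}_{i+1}$ by \eqref{eq:L4} and use \eqref{eq:b} at site $i-1$.

We have $\Phi^t_{i+1}-\Phi^{t+1}_i=H^t_i$ and $\Psi^{t+1}_i-\Psi^t_{i+1}=H^{t+1}_i-\kappa-\omega$, and the pair becomes
\begin{align*}
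Y^t_i&=(H^t_i-\kappa)^+, & 0&=(H^t_i-\omega)^+ &&\text{for }\Theta=\Phi,\\
0&=(H^{t+1}_i-\omega)^+, & Y^{t+1}_i&=(H^{t+1}_i-\kappa)^+ &&\text{for }\Theta=\Psi .
\end{align*}
These hold by \eqref{eq:YH}, because $H\le\omega$ and therefore $(H-\kappa)^+=(H-1)^+$. The pair is max-plus linear, so $\max(\Phi,\Psi)$ satisfies it too.

Finally, assume \eqref{eq:data}. The pair involves only the sites $i,i+1$ and the times $t,t+1$. By \eqref{eq:glue}, $\min(\Phi,\Psi)$ equals $\Phi$ at these four points if $t\le s_i$. Otherwise $t\ge s_i+1\ge s_{i+1}$, and it equals $\Psi$ at all four.
\end{proof}

\section{The Cauchy problem}\label{sec:cauchy}
The data \eqref{eq:data} and the undressed state \eqref{eq:Uhat} are computed from $U^0$ by one step forward and one step backward in time. By Lemma~\ref{lem:bg}, this can be done exactly when $U^0$ is not a background.

\begin{thm}[{\cite[Theorem 9.1]{NGW}}]\label{thm:cauchy}
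Let $U^0$ be any real state of finite support. Undress it repeatedly by \eqref{eq:Uhat}, with any choice of the maximising site $m$ at each step, and let $(\omega_k,\phi_k)$ be the data \eqref{eq:data} of step $k$. After a finite number $N\ge0$ of steps a background $B$ is reached, and $\omega_1\ge\dots\ge\omega_N>0$. With $T_B$ as in \eqref{eq:TB}, the function
\begin{equation}\label{eq:solution}
T=\cD_{\omega_1,\phi_1}\cD_{\omega_2,\phi_2}\cdots\cD_{\omega_N,\phi_N}T_B
\end{equation}
satisfies \eqref{eq:bil}, and $U^t_i=T^t_{i+1}+T^{t+1}_i-T^t_i-T^{t+1}_{i+1}$ is the solution of udKdV with initial state $U^0$, for all $i,t\in\mathbb Z$.
\end{thm}
\begin{proof}
Let $U^{(k)}$ be the solution whose initial state is the one reached after $k$ steps. By Lemma~\ref{lem:basic}(i) and Theorem~\ref{thm:undress}(ii), $U^{(k)}$ is the undressing of $U^{(k-1)}$.

For $U^{(0)}$, the sequence $(W^t_0)_t$ has finitely many positive terms, by Lemma~\ref{lem:basic}(ii). By Theorem~\ref{thm:undress}(iii), each step deletes at least one of them, and the masses $\omega_k$ do not increase. So the process stops, necessarily at a background $B$. By Lemma~\ref{lem:bg}, $T_B$ is a $T$-function of $U^{(N)}$.

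Two $T$-functions of one solution differ by a function of $i$, and adding such a function commutes with \eqref{eq:dress}. Hence, by Theorem~\ref{thm:undress}(i), $\cD_{\omega_k,\phi_k}$ maps every $T$-function of $U^{(k)}$ to a $T$-function of $U^{(k-1)}$. It follows that \eqref{eq:solution} is a $T$-function of $U^{(0)}$.
\end{proof}

The same count describes the masses and the background in terms of the carrier loads at a single site. For binary states this time series is the current studied in \cite{CKST}, and the deletion of pairs is reminiscent of $10$-elimination \cite{MIT}.

\begin{cor}
The masses $\omega_1,\dots,\omega_N$ and the background $B$ do not depend on the sites $m$ chosen.
\end{cor}
\begin{proof}
Each step acts on $(W^t_0)_t$ as in \eqref{eq:What}, deleting two consecutive terms of largest sum, and the process ends when no such sum is positive. As we saw, such a deletion does not increase the largest sum. Two overlapping pairs of largest sum form a block $a,b,a$, and deleting either gives the same sequence. Two disjoint pairs of largest sum can be deleted one after the other, in either order, with the same result. By induction on the number of positive terms, the deleted sums and the final sequence are independent of the choices. These are the $\omega_k$ and the sequence $(B_{-1-t})_t$.
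\end{proof}

\begin{exa}
Let $U^0_i=2\delta_{i,0}$. Then $U^{-1}$ takes the values $1,1,1,-1$ at $i=-3,\dots,0$, and $U^1$ takes the values $-1,1,1,1$ at $i=0,\dots,3$. So $X^0$ takes the values $1,2,3,3,2,1$ at $i=-2,\dots,3$. With $m=0$ we get $(\omega,\phi)=(3,-1)$, and the undressed state is the background $B_i=-\delta_{i,0}$. The solution is therefore given by
\[
T^t_i=\tfrac12\max\big(-|i-t+1|-(i+1-3t),\ -|i-t-1|+(i+1-3t)\big).
\]
At site $1$ the carrier loads are $\dots,0,3,-1,0,\dots$, and the undressing deletes the pair $0,3$.

In \cite{NGW}, termination is inferred from a decrease in the spatial extent of the state. Here $U^0$ and $B$ have the same support, so a single undressing need not decrease it. This is why we count in the time direction.
\end{exa}

\section{Conclusions}
The solution of the Cauchy problem for udKdV by undressing and dressing follows from the local identity \eqref{eq:law}. The identity carries the maximal value of $X$ along a path that meets every site, and undressing glues two time translates of the $T$-function along this path. At each site this removes two time steps from the history of the carrier, and dressing restores them. Because only undressed solutions are ever dressed, the general theorem that dressing preserves the equation is not needed.

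\end{document}
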